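\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rev}{\mathbf{Rev}}
\DeclareMathOperator{\Ex}{\mathbf{E}}
\DeclareMathOperator{\Prob}{\mathbf{Pr}}
\DeclareMathOperator*{\maxs}{max2}
\DeclareMathOperator{\poly}{poly}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\epsilon}

\title{Short Proofs for Signaling in Ad Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An ad platform running a second-price auction can raise its revenue by choosing what to tell advertisers about the user. Badanidiyuru, Bhawalkar and Xu proved that, when the $n$ advertisers also have private types, public schemes with $2^{o(n^{1/4})}$ signals cannot guarantee a constant fraction of the optimal revenue. We give a half-page proof that uses only the inequalities of Chebyshev and Jensen. It strengthens the bound to $2^{o(n)}$ signals, which is the right order in the exponent.

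We also give short proofs of the other three theorems of their paper: the sampling scheme for known valuations, the constant approximation by tail pooling, and the extraction of almost full surplus by private signals. For tail pooling, the guarantee improves from $1/8$ for $n\ge22$ to $1/7$ for all $n\ge2$.
\end{abstract}

\section{Introduction}

When a user opens a web page, the platform selling the ad space knows more about her than the advertisers do. Disclosure lets an advertiser recognize the users he wants and bid more for them, but it can also drive away the rivals who set his price. The platform must therefore choose a \emph{signaling scheme}, a rule that turns what it knows into messages to the bidders.

Badanidiyuru, Bhawalkar and Xu \cite{BBX}, whom we call BBX, studied this choice when the number of possible users is very large. Their central structural result is that good public schemes may have to be large too. Once bidders have private types, even a constant approximation of revenue can require $2^{\Omega(n^{1/4})}$ signals. Our main purpose is to prove this simply.

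\subsection{Our Models and Results}

We work in the models of BBX and take their results in the original order. No proof below relies on a lemma of theirs.

As a warm-up, we consider known valuations, where BBX implement an $\eps$-optimal public scheme in $\poly(n,1/\eps)$ time. We use a linear program that places no constraints on the ranking of the bids. Nothing then has to be relaxed for sampling error, and a variance bound suffices (Theorem~\ref{thm:known}).

Next we move to Bayesian valuations and the main theorem, the lower bound on the number of signals \cite[Theorem 4.1]{BBX}. The original proof reduces to deterministic schemes and analyzes an extremal problem over subsets of the cube. It then estimates a conditional binomial expectation, applies Hoeffding's inequality, and sorts the signals into rare ones and unprofitable ones. We keep the hard instance of BBX, with other parameters, and their intuition that a likely signal cannot raise many posteriors at once. All five steps are replaced by one observation. Each signal singles out its $m$ most promising bidders, and the revenue is at most twice the expected fraction of them who really target the user. A scheme with $N$ signals has only $N$ such sets to choose from, so one line of Jensen's inequality bounds this fraction. The result is a lower bound of $2^{\Omega(n)}$ signals (Theorem~\ref{thm:main}).

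In the same setting, we analyze the tail-pooling scheme of BBX through a single inequality: under a monotone hazard rate, welfare exceeds revenue by at most the largest mean value. This replaces their comparisons of order-statistic polynomials and removes their condition $n\ge22$ (Theorem~\ref{thm:pool}).

Finally, we turn to private signals. BBX make one bidder bid high by mixing each value profile with an auxiliary profile, built in one of four ways. We use their device but tell that bidder only a price. Three fixed profiles then serve every state (Theorem~\ref{thm:private}).

\subsection{Additional Related Work}

Emek et al.\ \cite{Emek} and Bro Miltersen and Sheffet \cite{MS} computed optimal public schemes for known valuations by linear programming. Their model is a case of Bayesian persuasion \cite{KG}, and Bacchiocchi et al.\ \cite{Bacc} extended it to several ad slots. Limits on the number of signals were studied for auctions by Dughmi, Immorlica and Roth \cite{DIR}, and for a single receiver by Le Treust and Tomala \cite{LT} and Gradwohl et al.\ \cite{GHHS}. For symmetric priors, Liu et al.\ \cite{Liu} recently extracted the full surplus with independent private signals. Their guarantee concerns a suitable equilibrium, whereas that of BBX concerns the worst one. We know of no earlier proof of the lower bound other than the one in \cite{BBX}.

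Our tools are standard. Step~3 of the main proof is the usual exponential-moment bound on an expected maximum \cite[Section 2.5]{BLM}. The principle behind it, that a choice described by few bits cannot be very biased, is familiar from adaptive data analysis \cite{Dwork,RZ}. Hiding the true state among fresh samples is due to Dughmi and Xu \cite{DX}. The property of hazard rates that we use is called ``new better than used'' in reliability theory \cite{BP}. Our construction of pooling weights is a form of McNaughton's wrap-around rule \cite{McN}.

\section{Preliminaries}

\subsection{The Model}

One item is sold to $n\ge2$ bidders in a second-price auction. A state $\theta$ is drawn from a commonly known prior $\lambda$ on a finite set $\Theta$, and only the auctioneer observes it. All values are nonnegative. We write $\maxs$ for the second-largest entry of a list, and take a largest or second-largest entry to be $0$ when it does not exist.

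In the \textbf{known-valuation setting}, bidder $i$ has value $v_i(\theta)$. Let $\V_i$ be the set of his possible values, and let $\V=\prod_i\V_i$. Algorithms may sample from $\lambda$ and query its probabilities.

In the \textbf{Bayesian-valuation setting}, $\Theta=\{0,1\}^n$, and $\theta_i=1$ means that bidder $i$ targets the user. His value is $v(\theta_i,t_i)$, where the private types $t_i$ are i.i.d.\ and independent of the state and the signal. The distributions of $v(1,t_i)$ and $v(0,t_i)$ are $H$ and $L$, with means $h>\ell$. The bidders are \emph{symmetric} if the $\theta_i$ are also i.i.d.

\subsection{Signaling Schemes}

\textbf{Public schemes.} A public scheme $\varphi$ is a randomized map from states to a finite set of signals. Everyone sees the signal $\sigma$. Each bidder then follows his dominant strategy, which is to bid his expected value given $\sigma$ and his type, if he has one. The revenue $\rev(\varphi)$ is the expected second-highest bid, and $\OPT$ is its supremum over public schemes. By convexity of the maximum, $\OPT$ is at most the expected highest value, which is called the \emph{optimal welfare} or \emph{full surplus}.

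\medskip\noindent
\textbf{Private schemes.} A private scheme may send different signals to different bidders. We adopt the behavioral assumption of BBX: a bidder bids his conditional expected value whenever, given his signal, this is dominant. An \emph{equilibrium} is a Bayes Nash equilibrium that satisfies this assumption.

\section{Warm-up: Public Signaling with Known Valuations}

\begin{theorem}[{\cite[Theorem 3.1]{BBX}}]\label{thm:known}
If all values lie in $[0,1]$, a public scheme with revenue at least $\OPT-\eps$ can be implemented in $\poly(n,1/\eps)$ time, independently of $|\Theta|$.
\end{theorem}

The scheme has one signal for each unordered pair $e$ of bidders. The price is at least the smaller of any two bids, so it does not matter whether the named pair is really on top. Given $\theta$, choose $r\in[K]$ uniformly, set $\theta^r=\theta$, and draw the other states in the list $\theta^1,\dots,\theta^K$ independently from $\lambda$. Solve the following program by a rule that depends only on the list, and announce $e$ with probability $x_{r,e}$.
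\begin{equation}\label{lp}
\begin{array}{lll}
\text{maximize}&\sum_e z_e\\[3pt]
\text{subject to}&z_e\le\frac1K\sum_{k}x_{k,e}\,v_i(\theta^k)&\text{for all $e$ and $i\in e$},\\[3pt]
&\sum_e x_{k,e}=1,\quad x\ge0&\text{for all $k\in[K]$}.
\end{array}
\end{equation}
Appendix~\ref{app:known} shows that $K=\lceil n^4/\eps^2\rceil$ suffices.

\section{Public Signaling with Bayesian Valuations}

\subsection{A Lower Bound on the Number of Signals}

The following is our main theorem. Its last sentence, with $2^{o(n^{1/4})}$ in place of $2^{o(n)}$, is \cite[Theorem 4.1]{BBX}.

\begin{theorem}\label{thm:main}
Let $0<\delta\le1$ and $n\ge48/\delta$. There is a Bayesian-valuation instance with $n$ symmetric bidders in which every public scheme with at most $2^{\delta^2n/768}$ signals earns less than $\delta\cdot\OPT$. In particular, public schemes with $2^{o(n)}$ signals cannot guarantee any constant fraction of the optimal revenue.
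\end{theorem}

\begin{proof}
Put $m=\lfloor\delta n/48\rfloor\ge1$ and $\eps=4m/n$, so that $m\ge\delta n/96$ and $\eps\le\delta/12$. Bidder $i$ has value $\theta_it_i$, where all the $\theta_i$ and $t_i$ are independent bits with
\[
\Prob(\theta_i=1)=\eps,\qquad\Prob(t_i=1)=1/m.
\]

\emph{Step 1: Full disclosure earns a constant.} The number of bidders with value $1$ is binomial, with mean $4$ and variance at most $4$. By Chebyshev's inequality, it is at most $1$ with probability at most $4/9$. Hence revealing $\theta$ gives $\OPT\ge5/9$.

\medskip
\emph{Step 2: Only $m$ bidders per signal matter.} Fix any scheme $\varphi$, possibly randomized, that uses $N$ signals. On signal $s$, bidder $i$ bids $t_ix_i(s)$, where $x_i(s)=\Ex[\theta_i\mid\sigma=s]$. Let $B_s$ consist of $m$ bidders with the largest $x_i(s)$, and let $y(s)$ be the average of these $m$ numbers. No bid from outside $B_s$ exceeds $y(s)$. The bids from inside $B_s$ have expected sum $y(s)$, because $\Ex t_i=1/m$. So the expected highest bid on signal $s$ is at most $2y(s)$. Let $Z_s=\sum_{i\in B_s}\theta_i$. Then $m\,y(s)=\Ex[Z_s\mid\sigma=s]$, and averaging over signals gives
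\[
\rev(\varphi)\le\frac2m\,\Ex Z_\sigma.
\]

\emph{Step 3: Choosing among $N$ sets helps little.} For each fixed $s$, the set $B_s$ is fixed, so under the prior $Z_s$ is a sum of $m$ independent bits of mean $\eps$. By Jensen's inequality,
\[
2^{\Ex Z_\sigma}\le\Ex2^{Z_\sigma}\le\sum_s\Ex2^{Z_s}=N(1+\eps)^m.
\]
Take logarithms and use $\log_2(1+\eps)\le3\eps/2$. With Step~2, this gives
\begin{equation}\label{eq:main}
\rev(\varphi)\le3\eps+\frac{2\log_2N}{m}.
\end{equation}
If $\log_2N\le\delta^2n/768$, each term on the right is at most $\delta/4$. Thus $\rev(\varphi)\le\delta/2<\delta\cdot\OPT$.
\end{proof}

\begin{remark}
Steps 2 and 3 hold for every $\eps$ and every integer $1\le m\le n$, and they bound welfare as well as revenue. The instance of BBX has $m=\sqrt n$. For square $n$, inequality \eqref{eq:main} therefore improves their bound to $2^{o(\sqrt n)}$ even without a change of parameters. Also, taking $\delta=\sqrt{768\log_2N/n}$ in the theorem shows that polynomially many signals guarantee only an $O(\sqrt{\log n/n})$ fraction of $\OPT$.
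\end{remark}

\begin{remark}
An exponent linear in $n$ is optimal, by a standard argument (cf.\ \cite{KG}). For any scheme, the pairs (posterior, conditional revenue) lie in an affine space of dimension $2^n$ and average to $(\lambda,\rev(\varphi))$. By Carath\'eodory's theorem, this point is a convex combination of at most $2^n+1$ of the pairs. Any distribution of posteriors with mean $\lambda$ is induced by a scheme, so $2^n+1$ signals give the same revenue.
\end{remark}

\subsection{A Constant Approximation by Tail Pooling}

Full disclosure can fail at the \emph{tail states} $e_1,\dots,e_n$, the unit vectors, where a single bidder targets the user. Call $\lambda$ \emph{tail-balanced} if $\lambda_{e_i}\le\sum_{j\ne i}\lambda_{e_j}$ for every $i$. \emph{Pooling weights} are the entries $w_{ij}$ of a symmetric nonnegative matrix with zero diagonal and row sums $\lambda_{e_i}$.

The \emph{tail-pooling scheme} of BBX reveals every state that is not a tail state. At $e_i$, it announces the unordered pair $\{i,j\}$ with probability $w_{ij}/\lambda_{e_i}$. After this announcement, $e_i$ and $e_j$ are equally likely. The next theorem strengthens \cite[Theorem 4.4]{BBX}.

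\begin{theorem}\label{thm:pool}
Suppose that $H$ and $L$ have monotone hazard rate (MHR) and that $\lambda$ is tail-balanced. Then pooling weights exist and can be computed efficiently. For every $n\ge2$ and any such weights, the tail-pooling scheme earns at least $1/7$ of the optimal welfare, and hence at least $\OPT/7$.
\end{theorem}

The guarantee holds state by state. It follows from the lemma below, and both are proved in Appendix~\ref{app:pool}.

\begin{lemma}\label{lem:mhr}
\emph{(a)} If $W_1,\dots,W_k$ are independent MHR variables with means at most $\mu$, then $\Ex\max_iW_i\le\Ex\maxs_iW_i+\mu$.
\emph{(b)} If $W,W'$ are i.i.d.\ and MHR, then $\Ex\min(W,W')\ge\frac12\Ex W$.
\end{lemma}

\section{Private Signaling with Known Valuations}

Number the bidders so that $M_i=\max\V_i$ satisfies $M_1\ge M_2\ge\dots\ge M_n$. In the notation of BBX, $i^*=1$ and $\rho^{**}=M_2$. As in their implementation, we treat the value profile $v$ as the state, and we can query its probability $\lambda_v$.

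\begin{theorem}[{\cite[Theorem 5.6]{BBX}}]\label{thm:private}
Suppose that $0\in\V_i$ for all $i$ and that $\lambda$ has full support on $\V$. For every $\eps>0$, there is a private scheme, implementable in $\poly(n,\sum_i|\V_i|)$ time, that has an equilibrium and in every equilibrium earns at least
\[
\Ex\max_iv_i-\Ex[v_1-M_2]^+-\eps.
\]
\end{theorem}

The scheme tells bidder 1 or bidder 2 nothing but a price $q$. Usually this means that a rival has a value above $q$. On rare occasions the message is a decoy: his own value is as large as possible, and the highest rival bid is exactly $q$. To profit from the decoys he must bid at least $q$, and that bid supports the price in all the other rounds. Appendix~\ref{app:private} gives the proof, which needs positive probability on only three profiles.

\section{Conclusions and Future Work}

The lower bound of BBX comes down to the fact that the best of $N$ fixed sets of bidders contains only about $\log N$ more targeting bidders than a constant times the average. This shows that, in the worst case, $2^{\Theta(n)}$ signals are necessary and sufficient for any constant approximation. We have not determined the best dependence of the exponent on $\delta$, or the exact ratio of tail pooling. Our arguments also leave untouched two questions raised by BBX: the complexity of computing an optimal public scheme for Bayesian valuations, and the power of private schemes in that setting.

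\appendix

\section{Proof of Theorem \ref{thm:known}}\label{app:known}

Let $U$ be the optimal value of \eqref{lp}, which is random. The list $\theta^1,\dots,\theta^K$ is i.i.d.\ and independent of $r$. So for both bidders $i\in e$,
\[
\Ex\big[\mathbf 1_{\sigma=e}\,v_i(\theta)\big]=\Ex\Big[\frac1K\sum_kx_{k,e}\,v_i(\theta^k)\Big]\ge\Ex z_e.
\]
The left side is $\Prob(\sigma=e)$ times the bid of $i$ on signal $e$. Signal $e$ therefore contributes at least $\Ex z_e$ to the revenue, and the scheme earns at least $\Ex U$.

Now take any public scheme $\psi$, and assign to each of its signals a pair of two highest bidders. Let $f_e(\theta)$ be the probability that the assigned pair is $e$ in state $\theta$, and let $a_{e,i}=\Ex[f_e(\theta)v_i(\theta)]$. The price is at most the bid of either member of the pair, so
\[
\rev(\psi)\le\sum_e\min_{i\in e}a_{e,i}.
\]
Put $x_{k,e}=f_e(\theta^k)$ in \eqref{lp}, and take each $z_e$ as large as allowed. Each of the $n(n-1)$ upper bounds on the $z_e$ is an average of $K$ i.i.d.\ variables in $[0,1]$ with mean $a_{e,i}$. Its variance is at most $1/K$, so its expected distance from $a_{e,i}$ is at most $1/\sqrt K$. Hence $\Ex U\ge\rev(\psi)-n^2/\sqrt K\ge\rev(\psi)-\eps$. The program has size $\poly(n,1/\eps)$. \qed

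\section{Proofs of Lemma \ref{lem:mhr} and Theorem \ref{thm:pool}}\label{app:pool}

\begin{proof}[Proof of Lemma \ref{lem:mhr}]
Let $W$ be MHR and let $S(a)=\Prob(W>a)$. The cumulative hazard $-\ln S$ is convex and vanishes at $0$, so it is superadditive. That is,
\[
S(a+b)\le S(a)S(b)\qquad\text{for }a,b\ge0.
\]
We use nothing else about $W$, and a point mass at $0$ has this property too. It gives
\[
\Ex[W-a]^+=\int_0^\infty S(a+b)\,db\le S(a)\Ex W.
\]
For (a), let $C_i=\max_{j\ne i}W_j$, which is independent of $W_i$. The events $W_i>C_i$ are disjoint, so
\[
\Ex\big[\max_iW_i-\maxs_iW_i\big]=\sum_i\Ex[W_i-C_i]^+\le\mu\sum_i\Prob(W_i>C_i)\le\mu.
\]
For (b), $\Ex\min(W,W')=\int_0^\infty S(a)^2\,da\ge\int_0^\infty S(2a)\,da=\frac12\Ex W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pool}]
If the tail states have no mass, take $w=0$. Otherwise, cut a circle into consecutive half-open arcs of lengths $\lambda_{e_1},\dots,\lambda_{e_n}$. Let $w_{ij}$ be the length of the part of arc $i$ whose antipodes lie in arc $j$. This matrix is symmetric and has the required row sums. Its diagonal is zero because, by tail balance, no arc is longer than half the circle.

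Now fix any pooling weights, a state $\theta$, and a signal sent at $\theta$. Let $R$ be the expected price and $A$ the expected highest true value, both taken over the types. It suffices to show $A\le7R$.

Suppose that $\theta$ is revealed. Then either at least two bidders have distribution $H$, or all have distribution $L$. In both cases, two identically distributed bidders attain the largest mean $\mu$. Lemma~\ref{lem:mhr} gives $R\ge\mu/2$ and $A\le R+\mu\le3R$.

Otherwise, we may assume that $\theta=e_1$ and that the signal is $\{1,2\}$. Write $X_i=v(1,t_i)$ and $Y_i=v(0,t_i)$. Bidders $i=1,2$ bid $(X_i+Y_i)/2$, and each bidder $k\ge3$ bids $Y_k$. The first two bids and part (b) give
\[
R\ge\tfrac12\Ex\big[\min(X_1,X_2)+\min(Y_1,Y_2)\big]\ge\tfrac14(h+\ell).
\]
The remaining bids and part (a) give $\Ex\max_{k\ge3}Y_k\le R+\ell$. Since $\ell\le h$,
\[
A\le\Ex\big[X_1+Y_2+\max_{k\ge3}Y_k\big]\le h+2\ell+R\le\tfrac32(h+\ell)+R\le7R.\qedhere
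\]
\end{proof}

\section{Proof of Theorem \ref{thm:private}}\label{app:private}

Let $\eta=\eps/2$ and $p(v)=\min(\max_iv_i,M_2)$. Only bidder 1 can have a value above $M_2$, so the revenue to be achieved is $\Ex p(v)-2\eta$. We may assume $M_2>\eta$, since otherwise full disclosure suffices.

\medskip\noindent
\textbf{The scheme.} A \emph{label} is a pair $(j,q)$ with $j\in\{1,2\}$, $q+\eta\in\bigcup_i\V_i$ and $0<q\le M_2-\eta$. The number $T$ of labels satisfies $1\le T\le2\sum_i|\V_i|$. Consider the profiles
\[
u^0=(M_1,M_2,0,\dots,0),\qquad u^1=(M_1,0,0,\dots,0),\qquad u^2=(0,M_2,0,\dots,0),
\]
and put $\gamma=\frac1T\min\{\lambda_{u^0},\lambda_{u^1},\lambda_{u^2},\eta/M_2\}>0$. There are two kinds of round.

\begin{itemize}
\item \emph{Decoy rounds.} For each label $(j,q)$, let $k=3-j$. Reserve probability mass $\gamma q/M_k$ from $u^0$ and $\gamma(1-q/M_k)$ from $u^j$. By the choice of $\gamma$, no profile is overdrawn. On this event, tell $j$ only the label, and tell everyone else the label and the word ``decoy''. Given the event, $j$ has value $M_j$, bidder $k$ has expected value $q$, and all others have value $0$.

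\item \emph{Ordinary rounds.} On the remaining mass, reveal $v$ to everyone if $p(v)\le\eta$. Otherwise, choose $j\in\{1,2\}$ so that some bidder other than $j$ has the highest value. Tell $j$ only the label $(j,p(v)-\eta)$, and tell everyone else the label and $v$.
\end{itemize}

To implement this at a profile $v$, enter each decoy with probability equal to its reserved mass at $v$ divided by $\lambda_v$. This needs only the list of labels and three queries to $\lambda$, so it takes $\poly(n,\sum_i|\V_i|)$ time.

\medskip\noindent
\textbf{The equilibria.} A bidder whose signal is not a bare label knows everyone's signal. The other bids therefore carry no further information about his value. Bidding his conditional expected value is dominant, and he does so.

Consider bidder $j$ with the bare label $(j,q)$. In the decoy round, which has positive probability, the highest rival bid is $q$, and winning earns him $M_j-q>0$. In an ordinary round, the highest rival bid is $\max_iv_i\ge q+\eta$, and winning earns him at most $0$. Any bid in $(q,q+\eta)$ wins exactly the decoy round, so it is optimal and an equilibrium exists. A bid below $q$ never wins and is strictly worse. In every equilibrium, then, $j$ bids at least $q$.

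\medskip\noindent
\textbf{The revenue.} An ordinary round with a label has two bids of at least $q=p(v)-\eta$. An ordinary round without a label has $p(v)-\eta\le0$. So the price is at least $p(v)-\eta$ in every ordinary round. The decoy rounds have total probability $T\gamma\le\eta/M_2$, and $p(v)\le M_2$, so they cost at most a further $\eta$. The revenue is at least $\Ex p(v)-2\eta$. \qed

\end{document}
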